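\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\congest}{$\mathsf{CONGEST}$}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\ID}{\mathsf{id}}
\newcommand{\low}{\mathsf{low}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\lab}{\mathsf{label}}

\title{Simple Deterministic Distributed Computation of Small Vertex Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parter and Petruschka [DISC 2022] showed that all pairs of vertices whose removal disconnects an $n$-vertex network of diameter $D$ can be found in $\widetilde{O}(D)$ rounds of the \congest\ model. Their algorithm is randomized. It combines graph sketches, heavy-light decomposition and random-delay scheduling, and it handles four kinds of pairs separately.

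We give a short, self-contained proof of their theorem that uses none of these tools and treats all pairs alike. The resulting algorithm is \emph{deterministic} and takes $O(D\log n)$ rounds.

The proof groups the non-tree edges whose fundamental cycles pass through a vertex into sets that we call \emph{gates}. A gate may be relevant to many pairs, but it calls for a connectivity computation for at most one of them. Hence a single execution of Bor\r{u}vka's algorithm on the gates serves all pairs at once.
\end{abstract}

\section{Introduction and Our Contribution}

A \emph{cut vertex} of a connected graph $G=(V,E)$ is a vertex $x$ for which $G\setminus\{x\}$ is disconnected, and a \emph{cut pair} is a set $\{x,y\}$ for which $G\setminus\{x,y\}$ is disconnected. Sequential algorithms based on depth-first search decide in linear time whether such cuts exist \cite{Tar72,HT73}. We study the problem in the \congest\ model \cite{Pel00}. Here $G$ is a network of $n$ processors with distinct $O(\log n)$-bit IDs, each of which starts out knowing only its neighbors. In every synchronous round, an edge can carry $O(\log n)$ bits in each direction. We write $D$ for the diameter of $G$ and $\Delta$ for its maximum degree, and $\widetilde{O}(\cdot)$ suppresses factors polylogarithmic in $n$.

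Thurimella \cite{Thu97} found the cut vertices in $O(D+\sqrt{n}\log^* n)$ rounds, and Pritchard and Thurimella \cite{PT11} did so in $O(D+\Delta/\log n)$ rounds. For cuts of constant size, Parter \cite{Par19} obtained a bound polynomial in $\Delta D$. The dependence on $\Delta$ and $\sqrt n$ was removed by Parter and Petruschka \cite{PP22}, whose main theorem is a randomized $\widetilde{O}(D)$-round algorithm after which, with high probability, every cut pair is known to one of its two vertices. Later, Jiang and Mukhopadhyay \cite{JM23} showed how to find one cut of size at most $\kappa$ in $\kappa^3\cdot\widetilde{O}(D+\sqrt n)$ rounds. To our knowledge, \cite{PP22} has remained the only proof of the $\widetilde{O}(D)$ bound for cut pairs.

That proof splits the pairs according to their position in a BFS tree. Pairs in an ancestor--descendant relation are found by rebuilding a spanning tree of $G\setminus\{y\}$ for every $y$. The other pairs are divided into light, mutual heavy and non-mutual heavy pairs. The first two of these types require communication channels of low congestion between the two vertices, and the third requires a further argument with sketches.

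We replace all of this by one argument. Its first step already finds the cut vertices.

\begin{theorem}\label{thm:single}
In $O(D\log n)$ deterministic rounds, every vertex $x$ can learn the number of connected components of $G\setminus\{x\}$.
\end{theorem}

Our main result implies the main theorem of \cite{PP22} and removes its randomness.

\begin{theorem}\label{thm:pairs}
All cut pairs of a connected graph can be found deterministically in $O(D\log n)$ rounds. Every cut pair is reported by at least one of its two vertices, and no other pair is reported.
\end{theorem}

Pairs that contain no cut vertex are listed explicitly. A cut vertex forms a cut pair with all but at most two of the other vertices, so it reports its pairs by listing the exceptions.

\emph{Remark on congestion.} The cut vertex algorithm of \cite{PP22} sends only $\widetilde{O}(1)$ messages per edge, a property used there to detect cut pairs. Theorem~\ref{thm:single} does not have this property, and we do not need it.

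\subsection{Our Approach, in a Nutshell}

Fix a BFS tree $T$, and call the components of $T\setminus\{x\}$ the \emph{branches} of $x$. With pipelining, $O(D)$ rounds let every vertex exchange a message with each of its child subtrees. This is enough for $x$ to run Bor\r{u}vka's algorithm on its branches and decide whether it is a cut vertex.

\paragraph{Gates and Their Reach.}
Removing $x$ and $y$ from $T$ leaves a \emph{middle} piece between them, the vertices behind $x$, and the vertices behind $y$. The graph induced behind $x$ depends only on which branch of $x$ contains $y$. The non-tree edges leaving one of its components form a \emph{gate} of $x$. Follow the tree paths of these edges from $x$ into that branch. The last vertex common to all of them is the \emph{reach} of the gate. There are three possibilities.
\begin{itemize}[noitemsep]
\item If $y$ is not on the way to the reach, the component is attached to the middle.
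\item If $y$ comes strictly before the reach, the component is attached to just one component behind $y$, so it is a dead end.
\item Only if $y$ \emph{is} the reach can the component connect others to each other.
\end{itemize}
Thus every gate takes part in just one nontrivial connectivity problem, and all these problems can be solved together. Afterwards, each non-tree edge knows its component in $G\setminus\{x,y\}$ for all $x,y$ on its tree path. Each subtree then passes the knowledge of one well-chosen edge to its parent.

\paragraph{Relation to Earlier Techniques.}
Several ingredients come from \cite{PP22}: running Bor\r{u}vka's algorithm \cite{Bor26} locally on the branches of a vertex, pipelining by depth, and examining the components induced below a vertex. That paper also considers the lowest common ancestor of the outside neighbors of one such component, the heavy one, in order to define mutual pairs. Our reach extends this notion to every component and every direction in the tree. The two forests in Section~\ref{sec:forests} adapt the scan-first search certificate of Cheriyan, Kao and Thurimella \cite{CKT93}. The edge chosen in each subtree is the classical low-point edge \cite{Tar72,TV85}. We prove everything that we use from these sources.

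\subsection{Preliminaries}

Let $G$ be simple and connected, with $n\ge3$, and let $\cc(H)$ denote the number of components of a graph $H$. A \emph{word} is a string of $O(\log n)$ bits, and we count it as one message. A tuple of $O(1)$ words is again a word, ordered lexicographically. The minimum of no words is $\infty$. Any procedure for minima also computes maxima, by complementing bits.

In $O(D)$ deterministic rounds, the network elects a root $s$, builds a BFS tree $T$, and informs all vertices of $n$ and of the height of $T$ \cite{Pel90,Pel00}. This is the only result we use without proof. It also lets the vertices start each of the steps below in the same round.

\paragraph{Links.}
Replace each non-tree edge $uv$ by a path $u,u',v',v$ with two new vertices, and add the edges $uu'$ and $vv'$ to $T$. Call the resulting graph $G^+$. Its non-tree edges are called \emph{links}, and each link joins two new leaves of $T$. If $u$ simulates $u'$ and $v$ simulates $v'$, a round in $G^+$ costs one round in $G$. The height of $T$ is now $h\le D+1$.

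\emph{The letters $x$ and $y$ always denote original vertices}, so they are never endpoints of links. Writing $[\cdot]$ for the indicator of a statement, we have
\begin{equation}\label{eq:subdivide}
\cc(G^+\setminus\{x\})=\cc(G\setminus\{x\}),\qquad
\cc(G^+\setminus\{x,y\})=\cc(G\setminus\{x,y\})+[xy\in E\setminus T].
\end{equation}
Indeed, the two new vertices of an edge stay attached to an original vertex unless both ends of that edge are removed.

Let $T_v$ be the vertex set of the subtree rooted at $v$. Let $\pi(u,v)$ be the tree path from $u$ to $v$, and $\pi(e)$ the tree path between the endpoints of a link $e$. We say that $e$ \emph{passes} the vertices of $\pi(e)$.

\paragraph{Pipelining.}
All communication consists of the following three operations, each taking $O(D)$ rounds.
\begin{description}[noitemsep]
\item[Down.] Every vertex gives a word to each child, and every $v$ learns, in order, the words given to the vertices of $\pi(s,v)$. After the first round, each vertex simply forwards to its children what it has just received.
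\item[Across.] The endpoints of every link exchange $O(D)$ words.
\item[Up.] Every vertex holds a vector of $\ell=O(D)$ words, and learns for each child $v$ the coordinatewise minimum over $T_v$. A vertex of depth $d$ sends coordinate $i$ of its subtree's minimum to its parent in round $h-d+i$.
\end{description}
Because of Across, we may regard a link as a single processor. Applying Down to the IDs, every link $e$ learns $\pi(e)$ and the depths of its vertices.

\paragraph{Branches.}
The \emph{branches} of $x$ are the components of $T\setminus\{x\}$. They are the \emph{child branches} $T_{x'}$, one for each child $x'$, and, if $x\ne s$, the \emph{outer branch}, which contains $s$. A branch is named by the tree neighbor of $x$ that it contains. A link passes $x$ exactly when it joins two different branches of $x$, and it can then read their names from its path.

\begin{lemma}\label{lem:branch}
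Each of the following takes $O(D)$ rounds, for all $x$ and all child branches $A$ of $x$ at once.
\begin{enumerate}[label=(\alph*),noitemsep]
\item $x$ sends a word, depending on $A$, to all links with an endpoint in $A$.
\item Each link with an endpoint in $A$ may submit a word to $A$, and $x$ learns the smallest one.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is Down followed by Across. For (b), apply Up, where an endpoint $u$ writes in coordinate $i$ the word that its link submits to $T_v$, for the vertex $v\in\pi(s,u)$ of depth $i$. All other entries are $\infty$.
\end{proof}

\paragraph{Bor\r{u}vka's Algorithm.}
Suppose $x$ knows the nodes of a graph $H$, possibly with loops, but not its edges. In a \emph{query} on $H$, the vertex $x$ assigns a word to each node, and learns for each node the smallest word assigned to its neighbors.

\begin{lemma}\label{lem:boruvka}
If $H$ has $O(n)$ nodes, named by words, then $O(\log n)$ queries let $x$ find a spanning forest of $H$, that is, a spanning tree of each component.
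\end{lemma}
\begin{proof}
Start from the forest with no edges. In each phase, assign to every node the pair (name of its current tree, its own name), and find the minimum and the maximum over the neighbors of each node. If a node has a neighbor in another tree, one of these two answers names such a neighbor. Add the edges so found, skipping those that close a cycle. Every tree that does not yet span its component merges with another such tree, so the number of these trees at least halves.
\end{proof}

\section{Single Cut Vertices}\label{sec:single}

The \emph{branch graph} $G_x$ is the simple graph whose nodes are the branches of $x$, two of them being adjacent if a link joins them. It has $\deg_G(x)<n$ nodes. Since branches are connected, \eqref{eq:subdivide} gives $\cc(G_x)=\cc(G\setminus\{x\})$.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
By Lemma~\ref{lem:boruvka}, it suffices to answer one query on every $G_x$ in $O(D)$ rounds. Using Lemma~\ref{lem:branch}(b), $x$ learns which child branches are adjacent to the outer branch, and it accounts for these edges of $G_x$ by itself. For the other edges, $x$ sends out the assigned words by Lemma~\ref{lem:branch}(a). Every link that joins two child branches of $x$ submits to each of them the word of the other, and Lemma~\ref{lem:branch}(b) returns the minima.
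\end{proof}

\section{Gates}\label{sec:gates}

\begin{definition}[Gates]
A \emph{gate} of $x$ is a pair $g=(B,K)$, where $B$ is a branch of $x$ and $K$ is a component of $G_x\setminus\{B\}$ that is adjacent to $B$. We call $x$ the \emph{owner} of $g$, and say that $g$ \emph{faces} the vertices of $B$. The \emph{links of $g$} are the links that join $B$ to a branch in $K$.
\end{definition}

The identifier $\ID(g)$ is a positive word encoding $x$, the name of $B$, and the smallest name in $K$. A link $e$ that passes $x$ belongs to exactly two gates of $x$, one facing each direction along $\pi(e)$. In particular, a link belongs to $O(D)$ gates in total.

\subsection{Computing the Gates}\label{sec:forests}

To know its gates, $x$ needs the components of $G_x\setminus\{B\}$ for every $B$. It obtains them from two forests, in $O(D\log n)$ rounds.

\paragraph{Step 1: The Forest $F_1$.}
Take the spanning forest of $G_x$ found in Section~\ref{sec:single} and root its trees, making the outer branch a root if it exists. Order the nodes by depth in this forest, breaking ties by name. With one query, $x$ finds the earliest neighbor $p(A)$ in $G_x$ of every non-root node $A$. This neighbor precedes $A$, so the parent pointers $p$ define a spanning forest $F_1$ of $G_x$ with the same roots. All ancestors of $A$ above $p(A)$ precede $p(A)$, so they are not neighbors of $A$. Hence:
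\begin{equation}\label{eq:noback}
\text{if $B$ is adjacent to $A$ in $G_x$ and is an $F_1$-ancestor of $A$, then $B=p(A)$.}
\end{equation}
By Lemma~\ref{lem:branch}(a), $x$ sends $p(A)$, or the fact that $A$ is a root, to the links at each child branch $A$.

\paragraph{Step 2: The Forest $F_2$.}
Now $x$ and the links can recognize the edges of $F_1$. Repeating Section~\ref{sec:single} with these edges ignored, $x$ finds a spanning forest $F_2$ of the graph obtained from $G_x$ by deleting the edges of $F_1$.

\begin{lemma}\label{lem:certificate}
For every branch $B$, the graphs $G_x\setminus\{B\}$ and $(F_1\cup F_2)\setminus\{B\}$ have the same components. Hence $x$ knows all its gates.
\end{lemma}
\begin{proof}
Consider an edge of $G_x\setminus\{B\}$ that is not in $F_1$. Its ends are joined by a path in $F_2$. Suppose this path visits $B$, between nodes $A$ and $A'$. The edges $AB$ and $A'B$ are not in $F_1$, so by \eqref{eq:noback}, $B$ is an $F_1$-ancestor of neither $A$ nor $A'$. Thus $F_1\setminus\{B\}$ connects both of them to their common root, and the path can be rerouted to avoid $B$.
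\end{proof}

\subsection{Communicating with the Gates}

Many gates of $x$ may face the same branch, and the links of one gate may be spread over many branches. Nevertheless, two words per child branch are enough to serve all of them.

\begin{lemma}\label{lem:gate}
Every vertex owns at most $2n$ gates. In $O(D)$ further rounds, every link learns the identifiers of its gates. Each of the following then takes $O(D)$ rounds, for all gates $g$ at once.
\begin{enumerate}[label=(\alph*),noitemsep]
\item The owner of $g$ sends a word to all links of $g$.
\item Each link of $g$ may submit a word to $g$, and the owner learns the smallest one.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $x$. Every non-root node $A$ of $F_1$ is a child branch, and we put it in charge of two gates:
\begin{align*}
g^+(A)&=\big(A,\ \text{the component of $p(A)$ in } G_x\setminus\{A\}\big),\\
g^-(A)&=\big(p(A),\ \text{the component of $A$ in } G_x\setminus\{p(A)\}\big).
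\end{align*}
Let a link $e$ join the branches $A$ and $B$ of $x$, and let $g$ be the gate of $x$ that contains $e$ and faces $B$. If $B=p(A)$, then $g=g^-(A)$. Otherwise, by \eqref{eq:noback}, $B$ is not an $F_1$-ancestor of $A$. Then $B$ is not a root, and $F_1\setminus\{B\}$ connects both $A$ and $p(B)$ to the root of their tree, so $g=g^+(B)$.

In either case, a child branch containing an endpoint of $e$ is in charge of $g$, and $e$ knows which case holds. Every gate has a link, so $x$ has at most $2n$ gates. To distribute the identifiers, or to perform (a), $x$ sends the words for $g^+(A)$ and $g^-(A)$ to each non-root $A$ by Lemma~\ref{lem:branch}(a). For (b), apply Lemma~\ref{lem:branch}(b) once for each sign, with $e$ submitting its word for $g$ to the branch just identified. Then $x$ takes the minimum of all results that refer to the same gate.
\end{proof}

\begin{definition}[Reach]
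Let $g=(B,K)$ be a gate of $x$. Consider the paths $\pi(x,v)$, where $v$ ranges over the endpoints in $B$ of the links of $g$. The last vertex of their longest common prefix is the \emph{reach} $r(g)$ of $g$. It lies in $B$, and may be a new leaf.
\end{definition}

\begin{lemma}\label{lem:reach}
In $O(D\log n)$ rounds, the owner and the links of every gate $g$ learn $r(g)$.
\end{lemma}
\begin{proof}
Call $i$ \emph{good} if all the paths in the definition have a vertex at distance $i$ from $x$, and it is the same vertex. Since $T$ is a tree, the good positive values form an interval starting at $1$. Its largest element is at most $2h$ and identifies $r(g)$. To test a value $i$, the owner sends it to the links of $g$. Each link answers with its vertex at distance $i$, or with a special symbol if there is none, and the owner compares the minimum and the maximum answer. Binary search takes $O(\log n)$ tests, which all gates perform in parallel by Lemma~\ref{lem:gate}. The owner then announces the result.
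\end{proof}

\section{Cut Pairs}\label{sec:pairs}

\subsection{Connectivity in Terms of Gates}

For distinct $x,y$, define a multigraph $H_{x,y}$ as follows. Its nodes are the gates of $x$ that face $y$, the gates of $y$ that face $x$, and one more node $M$. Its edges are the links of these gates. A link that passes both $x$ and $y$ joins the two nodes that contain it, one owned by $x$ and one by $y$. A link that passes only one of $x,y$ joins the one node that contains it to $M$. A component of $H_{x,y}$ is \emph{closed} if it does not contain $M$. Let $k(x,y)$ be the number of closed components.

\begin{lemma}\label{lem:count}
$\cc(G\setminus\{x,y\})=k(x,y)+\cc(G\setminus\{x\})+\cc(G\setminus\{y\})-1-[xy\in E]$.
\end{lemma}
\begin{proof}
Let $B$ be the branch of $x$ containing $y$, and $B'$ the branch of $y$ containing $x$. Let $X$ be the union of the other branches of $x$, let $Y$ be the union of the other branches of $y$, and let $M=B\cap B'$. These three sets partition the vertices of $G^+\setminus\{x,y\}$, and no tree edge joins two of them. The set $M$ induces a subtree, which is empty exactly when $xy\in T$. Also, $B=M\cup\{y\}\cup Y$.

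The components of $G^+[X]$ correspond to the components $K$ of $G_x\setminus\{B\}$. Exactly $\cc(G\setminus\{x\})-1$ of them are not adjacent to $B$, and each of these is a whole component of $G^+\setminus\{x,y\}$. Every other $K$ gives a gate $(B,K)$, whose links are precisely the edges leaving $K$ in $G^+\setminus\{x,y\}$. Such a link ends in $Y$ if it passes $y$, and in $M$ otherwise. The same holds with $x$ and $y$ exchanged.

So contracting $M$ and the components of $G^+[X]$ and $G^+[Y]$ turns $G^+\setminus\{x,y\}$ into $H_{x,y}$ together with some isolated nodes, except that the node $M$ is missing when $xy\in T$. Therefore
\[
\cc(G^+\setminus\{x,y\})=k(x,y)+1-[xy\in T]+\big(\cc(G\setminus\{x\})-1\big)+\big(\cc(G\setminus\{y\})-1\big).
\]
Now apply \eqref{eq:subdivide}.
\end{proof}

It remains to compute $k(x,y)$.

\subsection{Gate Classification Based on Reach}

\begin{definition}[Short, Tight and Long Gates]
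In $H_{x,y}$, a gate $g$ of $x$ is \emph{short} if $y\notin\pi(x,r(g))$, \emph{tight} if $y=r(g)$, and \emph{long} otherwise. The gates of $y$ are classified symmetrically.
\end{definition}

\begin{observation}\label{obs:types}
In $H_{x,y}$, a gate is adjacent to $M$ if and only if it is short. A long gate has exactly one neighbor.
\end{observation}
\begin{proof}
Let $g$ be a gate of $x$. All its links pass $y$ if and only if $y\in\pi(x,r(g))$, which proves the first statement. If $g$ is long, all its links end in the branch of $y$ that contains $r(g)$. They all join this branch to the branch of $y$ that contains $x$, so they belong to the same gate of $y$ facing $x$.
\end{proof}

A gate can be tight for only one pair, namely its owner and its reach. We can therefore place the tight gates of all pairs in a single graph. Let $\Gamma$ be the graph on all gates in which a gate $g$ of $x$ and a gate $g'$ of $y$ are adjacent if they share a link, $r(g)=y$ and $r(g')=x$. If $g$ is tight in $H_{x,y}$, then its component in $\Gamma$ is exactly its component in the subgraph of $H_{x,y}$ induced by the tight gates.

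A gate \emph{leaks} if it is tight in some $H_{x,y}$ and has a short neighbor there. For any gate $g$, with component $Q$ in $\Gamma$, define
\[
\lambda(g)=\begin{cases}0&\text{if some gate of $Q$ leaks,}\\ \min\{\ID(q)\mid q\in Q\}&\text{otherwise.}\end{cases}
\]
Finally, let a link $e$ pass both $x$ and $y$, and let $g,g'$ be its two ends in $H_{x,y}$. Define
\[
\lab_{x,y}(e)=\begin{cases}
0&\text{if $g$ or $g'$ is short,}\\
\min\{\ID(g),\ID(g')\}&\text{if both are long,}\\
\lambda(q)&\text{otherwise, where $q\in\{g,g'\}$ is tight.}
\end{cases}
\]
If both ends are tight, they are adjacent in $\Gamma$, so the choice of $q$ does not matter.

\begin{lemma}\label{lem:labels}
We have $\lab_{x,y}(e)\neq0$ if and only if $e$ lies in a closed component of $H_{x,y}$. Two links in closed components have equal labels if and only if they lie in the same component.
\end{lemma}
\begin{proof}
Let $C$ be the component of $e$. We apply Observation~\ref{obs:types} to the three cases of the definition. If an end of $e$ is short, then $M\in C$ and the label is $0$. If both ends are long, then $C=\{g,g'\}$ is closed, and all its links have the same label.

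Otherwise, let $Q$ be the component in $\Gamma$ of a tight end of $e$. Every neighbor of $Q$ in $H_{x,y}$ that lies outside $Q$ is a short or a long gate. If one of them is short, then $M\in C$ and the label is $0$. If not, all of them are long and have no further neighbors, so $C$ consists of $Q$ and these neighbors. Then $C$ is closed, and each of its links has an end in $Q$ and the label $\min\{\ID(q)\mid q\in Q\}$.

In both closed cases, the common label is the identifier of a gate of $C$. It is thus nonzero, and differs between components.
\end{proof}

\subsection{Counting the Closed Components}

\paragraph{Step 1: Connectivity in $\Gamma$.}
This is the one connectivity computation shared by all pairs.

\begin{lemma}\label{lem:lambda}
In $O(D\log n)$ rounds, the owner and the links of every gate $g$ learn $\lambda(g)$.
\end{lemma}
\begin{proof}
A link knows its path and the owner, direction and reach of each of its gates. So it can classify its two ends in $H_{x,y}$ for any $x,y$ that it passes. In particular, it knows which of its gates it makes adjacent in $\Gamma$, and which it causes to leak. By Lemma~\ref{lem:gate}(b), the owners learn which gates leak.

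In a \emph{hop}, every gate holds a word at its owner, and the owner learns the smallest word held by a $\Gamma$-neighbor of that gate. A hop takes $O(D)$ rounds. The words are sent to the links by Lemma~\ref{lem:gate}(a), each link submits to each of its gates the word of the gate it makes adjacent to it, if any, and Lemma~\ref{lem:gate}(b) returns the minima.

Let $\Gamma_x$ be the graph on the gates of $x$ in which two gates, possibly equal, are adjacent if they have a common neighbor in $\Gamma$. Every walk of length two in $\Gamma$ that starts at a gate of $x$ ends at a gate of $x$. Hence two hops, the second applied to the results of the first, answer one query on every $\Gamma_x$. By Lemma~\ref{lem:boruvka}, each $x$ learns the components of $\Gamma_x$ in $O(D\log n)$ rounds.

The component in $\Gamma$ of a gate $g$ of $x$ consists of its component $Q_x$ in $\Gamma_x$ and the $\Gamma$-neighbors of $Q_x$. Give each gate the word $0$ if it leaks, and its identifier otherwise. After one more hop, $x$ finds $\lambda(g)$ as the smallest word held by or returned to a gate of $Q_x$. It announces $\lambda(g)$ by Lemma~\ref{lem:gate}(a).
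\end{proof}

\paragraph{Step 2: Collecting One Link per Child.}
The \emph{record} of a link $e$ consists of $\pi(e)$ together with $\ID(g)$, $r(g)$ and $\lambda(g)$ for every gate $g$ containing $e$. It is known to $e$, and determines $\lab_{x,y}(e)$ for all $x,y$ that $e$ passes. Pad all records to a common length of $O(D)$ words.

Let $\key(e)$ be the pair formed by the smallest depth of a vertex on $\pi(e)$ and the ID of $e$. Let $\low(v)$ be the link of smallest key among those with an endpoint in $T_v$, if there is one. Apply Up, where each endpoint of a link $e$ writes in coordinate $i$ the pair ($\key(e)$, the $i$th word of the record of $e$), and the other vertices write $\infty$. Keys are distinct, so the same link wins in all coordinates. Thus, in $O(D)$ rounds, every $x$ learns the record of $\low(x')$ for each of its children $x'$.

\begin{lemma}\label{lem:low}
If $y\notin T_x$, then $k(x,y)$ is the number of distinct nonzero values of $\lab_{x,y}(\low(x'))$, taken over the children $x'$ of $x$ for which $\low(x')$ passes both $x$ and $y$.
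\end{lemma}
\begin{proof}
By Lemma~\ref{lem:labels}, it suffices to show that every closed component $C$ of $H_{x,y}$ contains one of these links. Every gate has a link, and every link in $C$ joins a gate of $x$ to a gate of $y$. So $C$ contains a gate $g=(B,K)$ of $x$, and $B$ is the outer branch because $y\notin T_x$.

Take a link of $g$. It has one endpoint in some child branch $T_{x'}$ in $K$ and the other outside $T_x$, so its path climbs strictly above $x$. By minimality of the key, the path of $\low(x')$ also climbs strictly above $x$. Hence $\low(x')$ joins $T_{x'}$ to $B$, and is a link of $g$. As $C$ is closed, this link passes $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Run the procedures of Sections~\ref{sec:single} and~\ref{sec:gates}, followed by Steps 1 and 2 above. This takes $O(D\log n)$ rounds. By Lemma~\ref{lem:low}, each $x$ can now list all $y\notin T_x$ with $k(x,y)>0$, along with these values. (The paths in the records show which of their vertices lie outside $T_x$.) It reports $\{x,y\}$ for each such $y$ with
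\[
k(x,y)>[xy\in E].
\]
By Lemma~\ref{lem:count}, every reported pair is a cut pair. Conversely, let $\{x,y\}$ be a cut pair that contains no cut vertex. Then Lemma~\ref{lem:count} reads $\cc(G\setminus\{x,y\})=k(x,y)+1-[xy\in E]$, so $k(x,y)>[xy\in E]$. At least one of $y\notin T_x$ and $x\notin T_y$ holds, so the pair is reported.

Finally, let $x$ be a cut vertex. Then $G\setminus\{x,y\}$ is disconnected for every $y\neq x$, unless $G\setminus\{x\}$ has exactly two components and one of them is $\{y\}$. The set $\{y\}$ is a component exactly when $y$ is a neighbor of $x$ of degree one. By Theorem~\ref{thm:single} and one round in which all vertices announce their degrees, $x$ knows these exceptions, and it reports all its other pairs.
\end{proof}

\section{Conclusion}

All cut vertices and cut pairs can be found deterministically in $O(D\log n)$ rounds, using only pipelined broadcasts and minimum computations on one BFS tree. For a cut pair that contains no cut vertex, Lemma~\ref{lem:count} also gives the reporting vertex the exact number of components that remain. Two questions are left open: whether the factor $\log n$ can be removed, and whether gates help with the problem, raised in \cite{PP22}, of finding cuts of any constant size in $\mathrm{poly}(D,\log n)$ rounds.

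\end{document}
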